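\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}

\begin{document}

\title[The minimal model program for Moishezon threefolds]{On the Failure of the Minimal Model Program for Non-Uniruled Moishezon Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the non-uniruled birational classes of threefolds in which the minimal model program can be started on every non-minimal smooth Moishezon model, with arbitrary bimeromorphic contractions allowed. This is possible if and only if every finite union of rational curves on a projective minimal model can be contracted. In particular, we construct a Moishezon threefold of general type whose canonical bundle is not nef, but is positive on every curve contracted by a non-constant holomorphic map. It follows that the program fails for Moishezon manifolds of every dimension at least three and every non-negative Kodaira dimension.
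\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The minimal model program (MMP) simplifies a variety by contracting curves on which the canonical class is negative. For projective threefolds it was completed by Mori \cite{Mo88}. H\"oring--Peternell \cite{HP16} carried it over to non-uniruled K\"ahler threefolds, and recent progress in higher dimension can be found in \cite{HLX26,HX26}. These results find the contractions with the help of an ample or K\"ahler class. In this paper we ask whether the contractions still exist on a Moishezon manifold, where there may be no such class.

Hironaka's example \cite[Appendix B, 3.4.1]{Ha77} shows that one should not insist on extremal contractions alone. It is not a serious obstruction, however, since it becomes projective after one flop and also has a non-extremal contraction to a projective manifold. So we adopt a broad notion. A \emph{generalized step} is a pair of bimeromorphic morphisms
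\[
X\longrightarrow X'\longleftarrow X^+
\]
such that $K_X$ is not nef over $X'$, while $X^+$ is terminal and $K_{X^+}$ is nef over $X'$. The first morphism need not be projective or extremal, and it may also contract $K_X$-positive curves. Relative minimal models exist for such morphisms by Hacon--Li--Xie \cite{HLX26}. What has to be found is therefore the contraction.

\begin{question}\label{Q}
Let $X$ be a non-uniruled Moishezon manifold such that $K_X$ is not nef. Is there, possibly after flops, a bimeromorphic morphism that contracts a curve of negative canonical degree?
\end{question}

Mori theory on non-projective threefolds is discussed in Koll\'ar's survey \cite{Ko91}. Fujino--Payne \cite{FP05} found smooth complete toric threefolds without non-trivial nef line bundles, and Fujino--Sato \cite{FS24} raised the problem of running the MMP in the toric, hence uniruled, setting. In the positive direction, Villalobos-Paz \cite{VP21} and Hacon--Li--Xie \cite{HLX26} used the relative MMP to detect the failure of projectivity or of the K\"ahler property by a rational curve.

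Our first result answers Question \ref{Q} negatively in the lowest possible dimension.

\begin{theorem}[Theorem \ref{Fermat}]\label{A}
For every $d\ge6$, the Fermat hypersurface of degree $d$ in $\PP^4$ is bimeromorphic to a compact complex manifold $X$ such that $K_X$ is not nef, and $K_X\cdot C>0$ for every curve $C$ contracted by a non-constant holomorphic map from $X$ to a complex space.
\end{theorem}

Thus $X$ is of general type and not minimal, but it has no generalized step and no flop. More generally, we can say exactly which birational classes contain a non-minimal manifold without a generalized step.

\begin{theorem}[Theorem \ref{Criterion}]\label{B}
For a projective minimal threefold $Y$, the following are equivalent:
\begin{enumerate}
\item Every compact manifold $X$ bimeromorphic to $Y$, with $K_X$ not nef, has a bimeromorphic morphism contracting a $K_X$-negative curve.
\item From every such $X$ one reaches $Y$ by a single generalized step.
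\item Every finite union of rational curves on $Y$ is contracted by a bimeromorphic morphism $Y\to Y'$.
\end{enumerate}
\end{theorem}

The same construction has two further consequences.

\begin{corollary}[Corollary \ref{Classical}]
Every non-uniruled projective threefold is bimeromorphic to a compact manifold whose canonical bundle is not nef and which has no $K$-negative divisorial or flipping contraction, even after any sequence of flops.
\end{corollary}

\begin{corollary}[Corollary \ref{AllKappa}]
For $n\ge3$ and $0\le\kappa\le n$ there is a Moishezon manifold of dimension $n$ and Kodaira dimension $\kappa$ which contains $K$-negative rational curves, none of them contracted by a bimeromorphic morphism.
\end{corollary}

The proof has two parts. Given rational curves $R\subset Y$, we first build a model with ruled divisors whose rulings cannot all be contracted without contracting $R$. The basic move, a sequence of blow-ups followed by an Atiyah flop, is the one familiar from Francia's flip \cite{Fr80}. We then blow up further curves, so that contracting any exceptional curve of non-positive canonical degree forces all these rulings to be contracted. Here we use Hironaka's device of choosing the order of blow-ups locally. We apply it where three curves meet rather than two, so that the curve which could be flopped in his example now has canonical degree $1$.

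Throughout, a \emph{Moishezon threefold} is smooth, compact and connected, and a \emph{curve} is compact and irreducible. \emph{Nef} means non-negative on curves. A \emph{minimal threefold} is projective, $\mathbb Q$-factorial and terminal, with nef canonical divisor. A map \emph{contracts} a set if the image of that set is finite.

\textbf{Organization of the paper.} Section \ref{S2} collects the tools. Sections \ref{S3} and \ref{S4} contain the two parts of the construction, and Section \ref{S5} deduces the results above.

\section{Preliminaries: rigidity, discrepancies and auxiliary curves}\label{S2}

\subsection{Rigidity}

\begin{lemma}\label{rigid}
Let $f:S\to V$ be a holomorphic map from a smooth projective surface to a complex space.
\begin{enumerate}
\item[(a)] If $S\to A$ is a fibration over a curve with connected fibers and $f$ contracts one fiber, then $f$ contracts every fiber.
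\item[(b)] If $f$ contracts the support of a divisor of positive self-intersection, then $f$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the nearby fibers map into a Stein open set and are contracted. The identity theorem gives the same for all smooth fibers, and continuity gives it for the others. For (b), the curves contracted by a generically finite map, or by a map onto a curve, have negative semi-definite intersection matrix \cite[III.2.1, III.8.2]{BHPV}.
\end{proof}

We also use Zariski's main theorem in the following form. If $\varphi:X\dashrightarrow Y$ is a bimeromorphic map of normal compact spaces and a holomorphic map $f$ contracts the total transform of $y\in Y$, then $f\circ\varphi^{-1}$ is holomorphic near $y$.

\subsection{Models and discrepancies}

\begin{definition}
A \emph{model} $(X,\Delta)$ of a normal projective threefold $Y$ is a Moishezon threefold $X$ with a reduced divisor $\Delta$ and a bimeromorphic map $\varphi:X\dashrightarrow Y$ inducing an isomorphism $X\setminus\Delta\cong Y\setminus\Sigma$, where $\Sigma$ is closed analytic of dimension at most $1$.
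\end{definition}

A neighborhood $U$ of $\Delta$ corresponds to the neighborhood $Y\setminus\varphi(X\setminus U)$ of $\Sigma$.

\begin{lemma}\label{disc}
Let $\varphi:X\dashrightarrow Y$ be a bimeromorphic map from a Moishezon threefold to a minimal threefold, and let $p:W\to X$, $q:W\to Y$ be a common resolution with $W$ projective. Then every $p$-exceptional divisor is $q$-exceptional, and
\[
p^*K_X=q^*K_Y+G
\]
with $G$ effective and $q$-exceptional. The support of $\Delta^+:=p_*G$ is the union of the $\varphi$-exceptional divisors. For a curve $C$ not contained in the indeterminacy locus of $\varphi$,
\begin{equation}\label{ineq}
K_X\cdot C\ \ge\ K_Y\cdot\varphi_*C+\Delta^+\cdot C .
\end{equation}
\end{lemma}

\begin{proof}
Write $K_W=p^*K_X+E_p=q^*K_Y+E_q$. Since $X$ and $Y$ are terminal, $E_p$ and $E_q$ are effective and contain all the respective exceptional divisors. For $G=E_q-E_p$, the divisor $-G$ is $p$-nef and $p_*G\ge0$. So $G\ge0$ by the negativity lemma \cite[3.39]{KM98}, and the first assertions follow. By the same lemma, $G-p^*\Delta^+$ is effective and vanishes over the locus where $\varphi$ is holomorphic. Intersecting with a curve of $W$ that dominates $C$ gives \eqref{ineq}.
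\end{proof}

\subsection{Curves through prescribed points}

\begin{lemma}\label{curves}
Let $Y_0$ be a smooth projective threefold and $X$ a Moishezon threefold. Suppose that a bimeromorphic map identifies $X\setminus B$ with $Y_0\setminus\Sigma$, where $B$ and $\Sigma$ are closed analytic and $\dim\Sigma\le1$. Fix a reduced divisor $\Delta\subset X$, distinct points $x_1,\dots,x_k\in X$, and non-zero tangent vectors $v_j$ at $x_j$.

Then there is a smooth curve $A\subset X$ of genus at least $2$, passing through each $x_j$ in the direction $v_j$, such that $A\setminus\{x_1,\dots,x_k\}$ misses $B$ and meets $\Delta$ only transversally at smooth points of $\Delta$.
\end{lemma}

\begin{proof}
Choose an ideal $\mathfrak a$ on $Y_0$ whose blow-up dominates $X$. Choose arcs $\gamma_j:(\mathbb C,0)\to(X,x_j)$ with derivative $v_j$ whose images $\delta_j$ in $Y_0$ do not lie in the zero set of $\mathfrak a$. The lift of an arc to the blow-up is given by ratios of generators of $\mathfrak a$. Hence, for $r\gg0$, every arc congruent to $\delta_j$ modulo $t^r$ lifts to an arc in $X$ congruent to $\gamma_j$ modulo $t^2$.

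Let $\xi\subset Y_0\times\PP^1$ be the union of the arcs $t\mapsto(\delta_j(t),j+t)$, truncated modulo $t^r$. This is a finite curvilinear scheme. Three general hypersurfaces of large degree containing $\xi$ therefore cut out a smooth connected curve $A$ of genus at least $2$. Their linear system is very ample outside $\xi$.

Enlarge $\Sigma$ so that it contains the points $\delta_j(0)$ and the singular locus of the divisor $\Delta_{Y_0}$ induced by $\Delta$. Outside $\xi$, the curve $A$ misses $\Sigma\times\PP^1$, which has dimension at most $2$, and is transversal to $\Delta_{Y_0}\times\PP^1$. The subschemes of length two in fibers of $Y_0\times\PP^1\to Y_0$ form a five-dimensional family, and each one disjoint from $\xi$ imposes six conditions. So $A\setminus\xi\to Y_0$ is an injective immersion. By the choice of $r$, it extends to the required embedding $A\to X$.
\end{proof}

\subsection{Blow-ups and flops}

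We call a reduced divisor \emph{transversal} if its local branches are smooth and any two branches through a point are transversal. If a compact surface $F$ in a Moishezon threefold $X$ has smooth branches, then its normalization $F^\nu$ is a smooth projective surface immersed in $X$. Writing $N_F$ for the normal bundle of the immersion, we have
\begin{equation}\label{adj}
K_{F^\nu}=K_X|_{F^\nu}+N_F .
\end{equation}

We denote strict transforms by the same letters and use the following standard facts.

Blow up a smooth curve $A$. The fibers of the exceptional divisor have canonical degree $-1$. A surface branch transversal to $A$ is blown up at the intersection point, its exceptional curve is a whole fiber, and its normal bundle is pulled back. A branch containing $A$ is unchanged, and its normal bundle is twisted by $\OO(-A)$. If a curve $C\ne A$ meets $A$ in $r$ points, its canonical degree increases by at least $r$.

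Flop a smooth rational curve $Z$ with normal bundle $\OO(-1)^{\oplus2}$. The result is again a Moishezon threefold. A smooth surface containing $Z$ as a $(-1)$-curve has $Z$ blown down and becomes transversal to the flopped curve $Z^+$. A branch transversal to $Z$ is blown up at the intersection point, with exceptional curve $Z^+$. Two such branches through different points of $Z$ become transversal along $Z^+$.

\section{Ruled divisors and the contraction of rational curves}\label{S3}

In this section and the next, $Y$ is a minimal threefold and $R\subset Y$ is a finite, possibly empty, union of rational curves.

\begin{proposition}\label{first}
There is a model $(X_1,\Delta_1)$ of $Y$, with $\Delta_1$ transversal, and there are smooth components $D_1,\dots,D_m$ of $\Delta_1$, $m\ge1$, with the following properties.
\begin{enumerate}
\item[(a)] Each $D_i$ has a $\PP^1$-fibration over a curve $A_i$ of genus at least $2$. Apart from finitely many \emph{special} fibers, the fibers meet no other component of $\Delta_1$, and near them $X_1\to Y$ is the blow-up of a smooth curve in a smooth threefold.
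\item[(b)] $X_1$ is also a model of a smooth projective threefold $Y_0$, over which all $D_i$ are exceptional.
\item[(c)] If a holomorphic map $f$ on a neighborhood of $\Delta_1$ contracts the fibers of all $D_i$, then $f$ is induced by a holomorphic map on the corresponding open subset of $Y$, and this map contracts $R$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the resolution.} Take a projective log resolution of $Y$ which is an isomorphism outside a finite set and has at least one exceptional divisor. By blowing up points, arrange that the strict transform of $R$ is smooth and meets the exceptional divisor only transversally at smooth points. Then blow up this strict transform. We obtain $\mu:Y_0\to Y$ with simple normal crossing exceptional divisor $\Delta_0$.

The fibers of a resolution of a terminal variety are rationally chain connected \cite{HM07}. So the components of $\Delta_0$ lying over points are uniruled. The remaining components are $\PP^1$-bundles over the normalizations of the components of $R$, hence rational.

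On each component $F$ choose a smooth rational curve $Z_F$ as follows. If $F$ is irrational, take a general fiber of its ruling. If $F$ is rational, take a general member of a base point free system of smooth rational curves of positive self-intersection. The curves $Z_F$ are pairwise disjoint, avoid the triple points of $\Delta_0$, and meet the other components transversally.

We may assume that $F\cdot Z_F<0$. If $\mu(F)$ is a point, this is automatic, because some effective exceptional divisor is $\mu$-anti-ample \cite[2.62]{KM98}. Otherwise $F$ has degree $-1$ on the fibers of its ruling, and we take for $Z_F$ a section of large self-intersection.

\emph{Step 2: the modification along $Z=Z_F$.} Let $b\ge0$ be the self-intersection of $Z$ on $F$, and put $a=-F\cdot Z\ge1$. Choose $b+1$ general points of $Z$. Through each of them, Lemma \ref{curves} gives a smooth curve $A_i$ of genus at least $2$ that is transversal to $\Delta_0$ and meets $\bigcup Z_{F'}$ only at that point. Choosing these curves one after another, for all $F$, we make them pairwise disjoint.

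Blow them up, with exceptional divisors $D_i$. Let $e_i\subset F\cap D_i$ be the fiber over the chosen point of $Z$. Now $Z$ is a $(-1)$-curve on $F$, and its normal bundle is $\OO(-1)\oplus\OO(-a)$.

Next blow up $Z$, with exceptional divisor $E_1$, then $F\cap E_1$, with exceptional divisor $E_2$, and so on, making $a-1$ blow-ups in all. The surface $F$ does not change, and each blow-up raises $F\cdot Z$ by one. Hence $E_k$ is the Hirzebruch surface $\mathbb F_{a-k}$, the curve $E_k\cap E_{k+1}$ is a section of $E_k$, and in the end $Z\subset F$ has normal bundle $\OO(-1)^{\oplus2}$.

Flop $Z$. This blows down $Z$ on $F$ and, if $a\ge2$, turns $E_{a-1}$ into $\PP^2$.

Doing this for every $F$ gives $(X_1,\Delta_1)$. The divisor has simple normal crossings before the flops, so $\Delta_1$ is transversal. Each $D_i$ meets only one of the curves $Z_F$, transversally at one point, and is only blown up at points over that point. This proves (a) and (b).

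\emph{Step 3: proof of (c).} Fix $F$, and let $D_i$ be one of the divisors meeting $Z$. The fiber of $D_i$ containing $e_i$ also contains $Z^+$ and the curves $D_i\cap E_k$. So $f$ contracts all of these.

If $a\ge2$, then $D_i\cap E_{a-1}$ is a line, so $f$ contracts $E_{a-1}$. If $f$ contracts $E_{k+1}$, then it contracts a section and a fiber of $E_k$, hence $E_k$ itself by Lemma \ref{rigid}(b). Thus $f$ contracts every $E_k$. It therefore contracts the total transform of each point of $Y_0$ in the relevant open set, and descends to a holomorphic map $\psi_0$ there.

After $Z$ is blown down, the $b+1$ curves $e_i$ satisfy $e_i^2=0$ and $e_i\cdot e_j=1$ for $i\neq j$ on $F^\nu$. If $F$ is rational, then $(\sum e_i)^2=b(b+1)>0$, so $F$ is contracted. If $F$ is irrational, then $b=0$ and the single curve $e_i$ is a fiber of the ruling of $F^\nu$, so all fibers are contracted. In both cases $\psi_0$ contracts every rational curve on $F$.

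Since the fibers of $\mu$ are rationally chain connected, $\psi_0$ descends to $Y$. The resulting map contracts $R$, because each component of $R$ is the image of a rational component of $\Delta_0$.
\end{proof}

\section{Contractions of curves of non-positive canonical degree}\label{S4}

We now modify $X_1$ so that the hypothesis of Proposition \ref{first}(c) follows from the contraction of a single curve.

\begin{theorem}\label{main}
There is a model $(X,\Delta)$ of $Y$, with $K_X$ not nef, such that:
\begin{enumerate}
\item[(i)] A curve $C$ with $K_X\cdot C\le0$ either lies in $\Delta$, or is disjoint from $\Delta$ and satisfies $K_X\cdot C=K_Y\cdot\varphi(C)=0$.
\item[(ii)] Suppose that a holomorphic map $f$ on a neighborhood of $\Delta$ contracts a curve $C\subset\Delta$ with $K_X\cdot C\le0$. Then $f=\psi\circ\varphi$, where $\psi$ is holomorphic on the corresponding open subset of $Y$ and contracts $R$. Moreover, $f$ contracts a curve of positive canonical degree.
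\end{enumerate}
\end{theorem}

\subsection{Construction of the model}

\emph{Step 1.} Let $F_1,\dots,F_s$ be the components of $\Delta_1$ other than the $D_i$. Write $S_l=F_l^\nu$ and $N_l=N_{F_l}$. Choose a very ample divisor $H_l$ on $S_l$ and a general $\Gamma_l\in|kH_l|$, with $k$ so large that
\begin{equation}\label{large}
(k-3)H_l-N_l\ \text{ is nef}\qquad\text{and}\qquad g(\Gamma_l)\ge2 .
\end{equation}
By generality, the $\Gamma_l$ embed in $X_1$ as disjoint smooth curves. Each is transversal to the branches of $\Delta_1$ that do not contain it.

Let $X_2\to X_1$ be their blow-up, with exceptional divisors $D_{m+l}\to A_{m+l}:=\Gamma_l$, and put $M=m+s$. Call a fiber of $D_{m+l}$ \emph{special} if it lies over a singular point of $\Delta_1$. For $i\le m$, the special fibers of $D_i$ are those over the same points of $A_i$ as before. Let $\mathcal C$ be the finite set of all components of special fibers of $D_1,\dots,D_M$.

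At each stage below, we enlarge the boundary divisor by the new exceptional divisor. All the threefolds obtained are models of $Y_0$ with every $D_i$ exceptional, so Lemma \ref{curves} applies with $\bigcup D_i\subset B$.

\emph{Step 2.} For $1\le i\le M$, choose two general fibers $\ell_i,\ell_i'$ of $D_i$. By Lemma \ref{curves}, there is a smooth curve $A_{M+1}$ of genus at least $2$ that is transversal to the boundary and meets $D_1\cup\dots\cup D_M$ exactly in one general point of each $\ell_i$. Let $X_3$ be its blow-up, with exceptional divisor $D_{M+1}$, and let $\ell'_{M+1}$ be a general fiber of $D_{M+1}$.

Apply Lemma \ref{curves} again to obtain a smooth curve $A_0\subset X_3$ of genus at least $2$, transversal to all branches of the boundary, and passing through
\begin{itemize}
\item one general point of $\ell_i$, for $1\le i\le M$;
\item two general points of $\ell_i'$, for $1\le i\le M+1$;
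\item two general points of $F_l$, for $1\le l\le s$;
\item more than $-K_{X_3}\cdot C$ general points of $C$, for every $C\in\mathcal C$.
\end{itemize}
We require that $A_0$ meet $D_1\cup\dots\cup D_{M+1}$ nowhere else. Let $X_4$ be its blow-up, with exceptional divisor $D_0$.

\emph{Step 3.} Fix $1\le i\le M$. Near $\ell_i$, the threefold $X_2$ is the blow-up of a smooth germ $(V_i,P_i)$ along a smooth germ of $A_i$. The curves $A_0$ and $A_{M+1}$ meet $D_i$ transversally at distinct points of $\ell_i$. So $A_i$, $A_{M+1}$ and $A_0$ give three smooth germs in $V_i$ with linearly independent tangents at $P_i$. Over $V_i$, the threefold $X_4$ is obtained by blowing them up in this order.

Replace this part of $X_4$ by the manifold obtained by blowing up $A_0$ first, and then the now disjoint germs $A_i$ and $A_{M+1}$. The two modifications agree over $V_i\setminus\{P_i\}$. Doing this for all $i$, we obtain a model $(X,\Delta)$ of $Y$ with
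\[
\Delta=\sum_{i=0}^{M+1}D_i+\sum_{l=1}^sF_l .
\]

\subsection{The curves in the boundary}

Each $D_i\subset X$ is smooth and has a $\PP^1$-fibration over $A_i$. Its general fiber has canonical degree $-1$, misses the other $D_j$, and lies in the locus where $\varphi$ is holomorphic. In particular $K_X$ is not nef. We call a curve \emph{vertical} if it lies in a fiber of some $D_i$.

\begin{lemma}\label{vertical}
A vertical curve $C$ with $K_X\cdot C\le0$ is a whole fiber of some $D_j$. A holomorphic map on a neighborhood of $\Delta$ that contracts one whole fiber contracts all vertical curves, and some of these have positive canonical degree.
\end{lemma}

\begin{proof}
There are three kinds of reducible fibers.

A special fiber consists of strict transforms of curves of $\mathcal C$ and of whole fibers of $D_0$. The former have positive canonical degree by the choice of $A_0$.

For $1\le i\le M+1$, the fiber of $D_i$ containing $\ell_i'$ consists of $\ell_i'$, now of canonical degree $1$, and two whole fibers of $D_0$.

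For $1\le i\le M$, the fiber of $D_0$ over $P_i$ consists of a curve $G_i$, a whole fiber of $D_i$ and a whole fiber of $D_{M+1}$. Here $K_X\cdot G_i=-1+2=1$.

This proves the first assertion. Now apply Lemma \ref{rigid}(a). The fibers of the second kind show that contracting the ruling of any $D_i$ contracts that of $D_0$. The fibers of the third kind show that contracting the ruling of $D_0$ contracts all the other rulings, as well as $G_1$.
\end{proof}

\begin{lemma}\label{negative}
Let $F_l^\nu$ be the normalization of $F_l\subset X$ and $C\subset F_l^\nu$ a curve. Then either the image of $C$ in $X$ is vertical, or $N_{F_l}\cdot C\le-2$.
\end{lemma}

\begin{proof}
The natural map $\pi:F_l^\nu\to S_l$ is a composition of point blow-ups, and its exceptional curves are vertical. Away from $P=P_{m+l}\in\Gamma_l$, all blown-up curves are transversal to this surface, apart from $\Gamma_l$ itself. Near $P$, we first blow up the transversal germ $A_0$, and then the strict transform of $\Gamma_l$ and the transversal germ $A_{M+1}$. Hence
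\[
N_{F_l}=\pi^*(N_l-\Gamma_l)+G_P,
\]
where $G_P$ is the total transform of the first exceptional curve over $P$. If $C$ is not $\pi$-exceptional, then
\[
G_P\cdot C=\operatorname{mult}_P\pi(C)\le H_l\cdot\pi(C).
\]
By \eqref{large},
\[
N_{F_l}\cdot C\le\bigl(N_l-(k-1)H_l\bigr)\cdot\pi(C)\le-2H_l\cdot\pi(C)\le-2 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) follows from \eqref{ineq}, since $K_Y$ is nef and $\Delta^+$ is effective with support $\Delta$.

For (ii), we first show that $f$ contracts a whole fiber of some $D_i$. By Lemma \ref{vertical}, we may assume that $C$ is not vertical.

\emph{Case 1: $C$ lies on no $F_l$.} Then $C$ lies on exactly one component $D_i$ of $\Delta$ and dominates $A_i$. It is not contained in the indeterminacy locus of $\varphi$, so \eqref{ineq} gives $\Delta^+\cdot C\le0$. Hence $D_i\cdot C\le0$, and
\[
K_{D_i}\cdot C=(K_X+D_i)\cdot C\le0 .
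\]
As $p_a(C)\ge g(A_i)\ge2$, adjunction gives $C^2\ge2$ on $D_i$. By Lemma \ref{rigid}(b), $f$ contracts all of $D_i$.

\emph{Case 2: $C$ lies on some $F_l$.} Replace $C$ by a curve of $F_l^\nu$ over it. Lemma \ref{negative} and \eqref{adj} give $K_{F_l^\nu}\cdot C\le-2$, so $C^2\ge0$. If $C^2>0$, then $f$ contracts $F_l$, which contains a whole fiber of $D_0$.

If $C^2=0$, then $C$ is a smooth rational curve, hence a fiber of a ruling of $F_l^\nu$. So $f$ contracts all fibers of this ruling. We blew up at least two points of $S_l$, so $F_l^\nu$ has Picard number at least $3$ and the ruling has a reducible fiber. That fiber has a component $C'$ with $K_X\cdot C'\le0$ and $C'^2<0$. Then
\[
N_{F_l}\cdot C'=K_{F_l^\nu}\cdot C'-K_X\cdot C'\ge-1 .
\]
By Lemma \ref{negative}, $C'$ is vertical. By Lemma \ref{vertical}, it is a whole fiber of some $D_j$.

In both cases, Lemma \ref{vertical} shows that $f$ contracts all vertical curves, including one of positive canonical degree.

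It remains to descend $f$. Away from $\ell_1,\dots,\ell_m\subset X_1$, the map $X\to X_1$ is a proper morphism whose positive-dimensional fibers are unions of vertical curves. So $f$ descends to $X_1$ there. Near $\ell_i$, for $i\le m$, the map $f$ descends to $V_i$ for the same reason, and $X_1$ maps holomorphically to $V_i$. Thus $f$ induces a holomorphic map on the corresponding open subset of $X_1$, and this map contracts the fibers of $D_1,\dots,D_m$. Proposition \ref{first}(c) gives $\psi$.
\end{proof}

\begin{remark}\label{flops}
Flops do not change the situation. A flopping contraction of $X$ contracts only $K_X$-trivial curves. By the last assertion of (ii), none of them lies in $\Delta$, and so by (i) they are disjoint from $\Delta$. The flop is therefore an isomorphism near $\Delta$. The flopped curves have canonical degree $0$ and miss $\Delta$, and all other curves keep their canonical degrees. By induction, after any sequence of flops every $K$-negative curve still lies in $\Delta$, and (ii) still applies near $\Delta$.
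\end{remark}

\section{Existence and non-existence of steps of the MMP}\label{S5}

\subsection{The criterion}

\begin{theorem}\label{Criterion}
For a minimal threefold $Y$, conditions \emph{(1)}, \emph{(2)} and \emph{(3)} of Theorem \ref{B} are equivalent.
\end{theorem}

\begin{proof}
By definition, (2) implies (1).

Assume (1), and let $R\subset Y$ be a finite union of rational curves. Take the model $X$ of Theorem \ref{main} and a bimeromorphic morphism $f:X\to X'$ contracting a $K_X$-negative curve. That curve lies in $\Delta$ by (i). By (ii), $f=\psi\circ\varphi$ for a morphism $\psi:Y\to X'$ contracting $R$. Since $f$ is bimeromorphic, so is $\psi$. This proves (3).

Assume (3), and let $\varphi:X\dashrightarrow Y$ be bimeromorphic, with $X$ smooth and $K_X$ not nef. Use the notation of Lemma \ref{disc}, choosing $p$ to be a composition of blow-ups with smooth centers. The set $q(\operatorname{Ex}(p))$ has dimension at most $1$. Let $R$ be the union of the rational curves in it, and let $\psi:Y\to Y'$ be a bimeromorphic morphism contracting $R$. The fibers of $p$ are rationally chain connected, so $\psi\circ q$ contracts them. Hence $f=\psi\circ\varphi$ is a morphism.

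If $K_X$ were $f$-nef, then $G=p^*K_X-q^*K_Y$ would be $q$-nef. Being effective and $q$-exceptional, it would vanish by the negativity lemma, and $K_X$ would be nef. So $X\to Y'\leftarrow Y$ is a generalized step, which proves (2).
\end{proof}

For the usual steps of the MMP, the failure occurs in every non-uniruled class.

\begin{corollary}\label{Classical}
Every non-uniruled projective threefold is bimeromorphic to a Moishezon threefold $X$ such that $K_X$ is not nef, and neither $X$ nor any threefold obtained from it by flops has a $K$-negative divisorial or flipping contraction.
\end{corollary}

\begin{proof}
A minimal model $Y$ exists by \cite{Mo88}. Apply Theorem \ref{main} with $R=\emptyset$. By Remark \ref{flops}, after any flops, a morphism contracting a $K$-negative curve also contracts a $K$-positive curve.
\end{proof}

\subsection{Examples}

\begin{theorem}\label{Fermat}
Let $Y=\{x_0^d+\dots+x_4^d=0\}\subset\PP^4$ with $d\ge6$. There is a Moishezon threefold $X$ bimeromorphic to $Y$, with $K_X$ not nef, such that every holomorphic map on $X$ contracting a curve $C$ with $K_X\cdot C\le0$ is constant.
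\end{theorem}

\begin{proof}
Choose $\zeta$ with $\zeta^d=-1$. The plane $\{x_2=\zeta x_3,\ x_4=0\}$ meets $Y$ in a union $R$ of $d$ concurrent lines. Let $X$ be the model of Theorem \ref{main} for this $R$, and let $f$ be a map as in the statement. Since $K_Y$ is ample, (i) gives $C\subset\Delta$. By (ii), $f=\psi\circ\varphi$, where $\psi$ is holomorphic on $Y$ and maps $R$ to a point.

Fix $y\in R$. The plane sections through $y$ that are close to $R$ are connected and map into a Stein neighborhood of $\psi(y)$. So they are all mapped to $\psi(y)$. Their union has non-empty interior, and therefore $\psi$ is constant.
\end{proof}

\begin{corollary}\label{AllKappa}
For $0\le\kappa\le3$ there is a Moishezon threefold $X$ of Kodaira dimension $\kappa$, with $K_X$ not nef, such that no bimeromorphic morphism contracts a $K$-negative curve, even after flops.

For $n>3$ and $0\le\kappa\le n$ there is a Moishezon $n$-fold of Kodaira dimension $\kappa$ which contains $K$-negative rational curves, none of them contracted by a bimeromorphic morphism.
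\end{corollary}

\begin{proof}
For $\kappa=0$ and $\kappa=3$, let $Y$ be the Fermat threefold of degree $5$ and $6$, respectively, with $R$ as above. For $\kappa=1$, let $Y$ be the product of the Fermat quartic surface and a curve of genus $2$. For $\kappa=2$, let $Y$ be the product of the Fermat quintic surface and an elliptic curve. In the two products, let $R$ be the union of lines $\{x_2=\zeta x_3\}$ in one of the surface fibers.

In each case $K_Y$ is nef, and arbitrarily small deformations of $R$ fill a set with non-empty interior. A holomorphic map defined near $R$ and contracting $R$ contracts these deformations, so it is not generically finite. By Theorem \ref{main} and Remark \ref{flops}, no generically finite map contracts a $K$-negative curve of $X$ or of its flops.

For $n>3$, take $X\times T$, where $T$ is a product of $n-3$ curves of genus $1$ or $2$. This gives every $\kappa$ between $0$ and $n$. A $K$-negative rational curve in $X\times T$ has the form $C\times\{t\}$ with $K_X\cdot C<0$, and such curves exist. If a morphism contracts one, then by rigidity it contracts $C\times\{t'\}$ for all $t'\in T$. It is then generically finite on no slice $X\times\{t'\}$, so it is not bimeromorphic.
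\end{proof}

\begin{remark}
Koll\'ar \cite{Ko21} proved that small deformations of a projective variety of general type with canonical singularities are of general type, by extending the steps of an MMP from the central fiber. He expects the same for Moishezon central fibers; see also \cite{Ko22}. Theorem \ref{Fermat} shows that there may then be no step to extend. It does not decide his conjecture.
\end{remark}

Our results do not exclude inverse flips. For instance, the curves $G_i$ have canonical degree $1$ and normal bundle $\OO(-1)\oplus\OO(-2)$, so they can be contracted. This leaves the following problem.

\begin{question}
Can every non-uniruled Moishezon threefold be transformed into a minimal model by generalized steps, flops and inverse flips?
\end{question}

\end{document}
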